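\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\complex}{\mathbf C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ux}{\mathbf x}
\newcommand{\uy}{\mathbf y}
\newcommand{\dd}{\mathrm d}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title{The bipartite Brill--Gordan locus and the beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract.}
Let $X$ be the variety of forms $L_1^{d-e}L_2^e$, where $L_1,L_2$ are
linear forms in $n+1$ variables and $1\le e<\frac d2$. Abdesselam and
Chipalkatti found the Castelnuovo regularity of the ideal of $X$, and
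proved that $X$ is $r$-normal for $r\ge3$. We give a short proof of both
results. Their induction on $r$, symbolic calculations and case analysis
of $3j$-symbols are replaced by the determination of the sign of two
integrals over the unit interval. The same argument identifies the
conductor sheaf.}

\vspace{5mm}

\mbox{\small AMS subject classification (2020): 14F17, 13D02, 20G05, 26D15.}

\bigskip

\section{Introduction}
The subject of this note is the main theorem of Abdesselam and
Chipalkatti's paper \cite{AC2}. We prove it again, without using any
result of that paper or of its predecessor \cite{AC1}.

\subsection{}
We work over $\complex$. Fix integers $n\ge1$ and $1\le e<\frac d2$.
Put $V=\complex^{n+1}$, and let $W$ be the space of linear forms on $V$.
Write $S_d$ for the $d$-th symmetric power. The space $\P^N=\P\,S_dW$ of
nonzero $d$-ics up to scalars has homogeneous coordinate ring
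$R=\bigoplus_{r\ge0}S_r(S_dV)$. The {\sl bipartite Brill--Gordan locus}
$X\subseteq\P^N$ is the image of the morphism
\[ f:\P W\times\P W\lra\P^N,\qquad (L_1,L_2)\longmapsto L_1^{d-e}L_2^e. \]
Let $I_X\subseteq R$ be its ideal, and $\I_X$ its ideal sheaf. One says
that $I_X$ is {\sl $m$-regular} if $H^q(\I_X(m-q))=0$ for all $q\ge1$.
The least such $m$ is the Castelnuovo regularity of $I_X$.

\begin{Theorem}[Abdesselam--Chipalkatti] \sl
The ideal $I_X$ has regularity exactly
\[ m_0=\left\lceil\max\left\{4,\; n+2+\frac{1-n}{d},\;
2n+1-\frac ne\right\}\right\rceil . \]
In particular, it has no minimal generator of degree greater than $m_0$.
\label{main.theorem} \end{Theorem}

The difficulty lies in the case $q=1$. It is settled by the next
statement, which is due to the same authors.

\begin{Proposition} \sl
The restriction map $R_r\lra H^0(\O_X(r))$ is onto (that is, $X$ is
$r$-normal) for every $r\ge3$.
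\label{prop.normal} \end{Proposition}

\subsection{Earlier work}
For binary forms one has $m_0=4$, as had been conjectured by Chipalkatti
\cite{Ch}. The case of equal multiplicities $d=2e$ was studied in
\cite{AC1}. Raicu, Sam, Weyman and Yang \cite{RSWY} have recently given a
short cohomological proof of the key surjectivity statement of that paper,
and have extended it to binary forms with any number of roots of equal
multiplicity.

For unequal multiplicities, the only proof known to us is the one in
\cite{AC2}. It first identifies the conductor sheaf $f_*\O/\O_X$, and then
uses a spectral sequence to reduce the theorem to
Proposition~\ref{prop.normal}. The proposition is proved by induction on
$r$, starting from a result of \cite{AC1} for $r=2$. A long calculation in
the classical symbolic method converts the induction step into the
nonvanishing of a $3j$-symbol, which is then arranged separately in nine
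cases.

\subsection{}
We keep two ideas from \cite{AC1,AC2}. The coordinate ring of $X$ is
examined one irreducible representation at a time, and the higher
cohomology is read off from the conductor sequence. What is new is the
proof that the required representations occur (Proposition~\ref{prop.key}).
For each of them we write down one element of the coordinate ring, and
express its inner product with the highest weight vector as
\[ \int_0^1 w^r\,G\,\dd t\qquad\text{or}\qquad
\int_0^1 w^{r-1}w'\,G\,\dd t, \]
up to a positive factor. Here $w=t^{d-e}(1-t)^e$, and $G$ is a positive
function. The first integral is plainly positive. The second is negative,
because whenever $w$ takes the same value at two points, $G$ is larger at
the right-hand one. This works for all $n\ge1$ and $r\ge3$ at once, and no
separate study of the conductor sheaf is needed.

Proposition~\ref{prop.key} is stated in Section~\ref{section.ring}. We
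deduce Proposition~\ref{prop.normal} from it in
Section~\ref{section.conductor}, and the theorem in
Section~\ref{section.regularity}. Its proof occupies
Sections~\ref{section.beta} and~\ref{section.proof}, which depend only on
Section~\ref{section.ring}.

Apart from basic sheaf cohomology \cite{Ha} and representation theory
\cite{FH}, we use only Bott's formula \cite{OSS} and Mumford's lemma on
regularity \cite{Mu}. Both are stated in Section~\ref{section.regularity}.

\section{The coordinate ring} \label{section.ring}
From now on write $a=d-e$ and $b=e$, so that $a>b\ge1$.

\subsection{}
Let $\ux=(x_0,\dots,x_n)$ and $\uy=(y_0,\dots,y_n)$ be the coefficients of
$L_1$ and $L_2$. Let $B_r=S_{ra}V\otimes S_{rb}V$ be the space of forms of
bidegree $(ra,rb)$ in $\ux,\uy$. Pullback by $f$ identifies $R/I_X$ with a
$GL(V)$-stable graded subalgebra
\[ A\subseteq B=\bigoplus_{r\ge0}B_r . \]
The space $R_1$ is spanned by the evaluations of $d$-ics at points
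$c\in V$. Hence $A$ is generated by the elements $c_\ux^a\,c_\uy^b$, where
$c_\ux=\sum c_ix_i$. Since a binary form is a product of linear factors,
\begin{equation}
P(x_0,x_1)^a\,P(y_0,y_1)^b\in A_r\quad\text{for every binary $r$-ic $P$.}
\label{powers} \end{equation}
(For $a=b$, such products appear in \cite[\S5.2]{AC1}.)

\subsection{}
Pieri's rule \cite[Ch.~6]{FH} says that
$S_iV\otimes S_jV\simeq\bigoplus_{p=0}^{j}S_{(i+j-p,p)}V$ for $i\ge j$.
The Schur modules on the right are irreducible and pairwise nonisomorphic.
Thus
\[ B_r=\bigoplus_{p=0}^{rb}U_p,\qquad U_p\simeq S_{(rd-p,p)}V . \]
The polynomial
\[ h_p=x_0^{ra-p}\,y_0^{rb-p}\,(x_1y_0-x_0y_1)^p \]
has weight $(rd-p,p)$, and is killed by the raising operators
$x_i\frac{\partial}{\partial x_j}+y_i\frac{\partial}{\partial y_j}$ for
$i<j$. It is therefore a highest weight vector of $U_p$.

\begin{Proposition} \sl
If $r\ge3$, $0\le p\le rb$ and $p\neq1$, then $U_p\subseteq A_r$.
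\label{prop.key} \end{Proposition}

This will be proved in Section~\ref{section.proof}.

\section{The conductor sequence} \label{section.conductor}
\subsection{}
Let $M_r=H^0(\P W,\Omega^1(rd))$ and $M=\bigoplus_{r\ge0}M_r$. By the
Euler sequence, $M_r$ consists of the forms $\sum g_i(\ux)\,\dd x_i$ with
$g_i$ homogeneous of degree $rd-1$ and $\sum x_ig_i=0$. For $r\ge1$ it is
thus the kernel of the multiplication $S_{rd-1}V\otimes V\lra S_{rd}V$,
and is irreducible by Pieri's rule. Define an equivariant map
$\theta:B\lra M$ by
\[ \theta(F)=\sum_{i=0}^n\left.\left(b\,\frac{\partial F}{\partial x_i}
-a\,\frac{\partial F}{\partial y_i}\right)\right|_{\uy=\ux}\dd x_i . \]
It sends $B_r$ into $M_r$ by Euler's identity, since
$b\cdot ra-a\cdot rb=0$. (The equation $\theta(F)=0$ is a homogeneous
version of the quasi-invariance condition satisfied by deformed Newton
sums; see \cite{FV}.)

Let $F\in B$ act on $M$ as multiplication by $F(\ux,\ux)$. Then $\theta$
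is a derivation, and
\[ \theta(c_\ux^a\,c_\uy^b)=(ba-ab)\,c_\ux^{d-1}\,\dd c_\ux=0 . \]
Hence $\theta$ vanishes on $A$, and so it is a map of graded $R$-modules.

\begin{Lemma} \sl
The map $\theta_r:B_r\lra M_r$ is surjective for $r\ge1$, and has kernel
$A_r$ for $r\ge3$.
\label{lemma.theta} \end{Lemma}
\demo
We have $\theta(h_1)=(a+b)\,x_0^{rd-2}(x_0\,\dd x_1-x_1\,\dd x_0)\neq0$.
By Schur's lemma, $\theta_r$ maps $U_1$ isomorphically onto $M_r$. For
$r\ge3$, Proposition~\ref{prop.key} gives
$\bigoplus_{p\neq1}U_p\subseteq A_r\subseteq\ker\theta_r$. Since
$\ker\theta_r\cap U_1=0$, both inclusions are equalities. \qed

\subsection{}
Let $g:\P W\lra\P^N$ be the Veronese imbedding $L\mapsto L^d$, which is
the restriction of $f$ to the diagonal. Put
\[ \B=f_*\O_{\P W\times\P W},\qquad \Q=g_*\Omega^1_{\P W}. \]
Since $f^*\O(1)=\O(a,b)$ and $g^*\O(1)=\O(d)$, the $R$-modules $B$ and $M$
are $\bigoplus_{r\ge0}H^0(\B(r))$ and $\bigoplus_{r\ge0}H^0(\Q(r))$. Their
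associated sheaves are therefore $\B$ and $\Q$ (see
\cite[Proposition II.5.15]{Ha}). By the lemma, $0\to A\to B\to M\to0$ is
exact in degrees $\ge3$. Passing to sheaves, we recover the conductor
sequence of \cite[\S3]{AC2}:
\begin{equation}
0\lra\O_X\lra\B\lra\Q\lra0 .
\label{conductor} \end{equation}
For $r\ge0$, the induced map $H^0(\B(r))\lra H^0(\Q(r))$ is $\theta_r$.
Hence $H^0(\O_X(r))=\ker\theta_r=A_r$ for $r\ge3$, which is
Proposition~\ref{prop.normal}. \qed

\section{The regularity of the ideal} \label{section.regularity}
\subsection{}
The morphisms $f$ and $g$ are projective and injective, hence finite. So
\[ H^i(\B(r))=H^i(\P^n\times\P^n,\O(ra,rb)),\qquad
H^i(\Q(r))=H^i(\P^n,\Omega^1(rd)). \]
For $i\ge1$ and any integer $r$, the K\"unneth formula and Bott's formula
\cite[Ch.~I, \S1.1]{OSS} respectively give
\begin{equation} \begin{aligned}
H^i(\B(r))\neq0 &\iff i=2n\text{ and }rb<-n,\\
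H^i(\Q(r))\neq0 &\iff (i,r)=(1,0),\text{ or }i=n\text{ and }rd<1-n.
\end{aligned} \label{bott} \end{equation}
In particular, the map $H^i(\B(r))\lra H^i(\Q(r))$ is zero for every
$i\ge1$, since its source or its target vanishes.

We also need Mumford's lemma \cite[Lecture 14]{Mu}: if $I_X$ is
$m$-regular, then it is $(m+1)$-regular, and it is generated in degrees
$\le m$.

\subsection{Proof of Theorem \ref{main.theorem}}
Let $m\ge1$ and $q\ge2$, and put $r=m-q$. The sheaf $\O_{\P^N}(r)$ has no
cohomology in degrees $q-1$ and $q$, so
\[ H^q(\I_X(r))\simeq H^{q-1}(\O_X(r)). \]
If $q\ge3$, then the long exact sequence of (\ref{conductor}) yields
\[ 0\lra H^{q-2}(\Q(r))\lra H^q(\I_X(r))\lra H^{q-1}(\B(r))\lra0 . \]
By (\ref{bott}), the group $H^q(\I_X(m-q))$ with $q\ge3$ is nonzero
precisely in the following situations:
\[ \begin{array}{lll}
q=3 & \text{and} & m=3,\\[1mm]
q=n+2 & \text{and} & m<n+2+\frac{1-n}{d},\\[1mm]
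q=2n+1 & \text{and} & m<2n+1-\frac ne .
\end{array} \]
The first line shows that $I_X$ is not $3$-regular, so its regularity is
at least $4$ by Mumford's lemma. The other two lines then show that it is
at least $m_0$.

Now take $m=m_0$. The groups with $q\ge3$ vanish by the same list. Since
$H^1(\B(m-2))=0$, we have
\[ H^2(\I_X(m-2))\simeq H^1(\O_X(m-2))\simeq
\operatorname{coker}\theta_{m-2}, \]
which is zero by Lemma~\ref{lemma.theta}. Finally $H^1(\I_X(m-1))=0$ by
Proposition~\ref{prop.normal}, because $m-1\ge3$. Thus the regularity is
$m_0$, and Mumford's lemma gives the bound on the generators. \qed

\section{The beta integral and an inequality} \label{section.beta}
It remains to prove Proposition~\ref{prop.key}. This needs two elementary
lemmas. Fix $r\ge1$ and $0\le p\le rb$.

\subsection{}
Give $B_r$ the usual Hermitian inner product, in which distinct monomials
are orthogonal and $\|\ux^I\uy^J\|^2=I!\,J!$ for multi-indices $I,J$. It
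is invariant under the unitary group of $V$, so the $U_p$ are mutually
orthogonal. As they are pairwise nonisomorphic, the submodule $A_r$ is the
sum of some of them. Therefore
\begin{equation}
\text{if $\langle F,h_p\rangle\neq0$ for some $F\in A_r$, then
$U_p\subseteq A_r$.}
\label{criterion} \end{equation}

For a polynomial $\varphi(\xi,\eta)$ of degree at most $ra$ in $\xi$ and
at most $rb$ in $\eta$, write
\[ \widehat\varphi=x_0^{ra}\,y_0^{rb}\,
\varphi\Big(\frac{x_1}{x_0},\frac{y_1}{y_0}\Big)\in B_r . \]
Put $w(t)=t^a(1-t)^b$.

\begin{Lemma} \sl
If $\varphi$ is homogeneous of degree $p$, then
\[ \langle\widehat\varphi,h_p\rangle=p!\,(rd-p+1)!\int_0^1 w(t)^r\,
\varphi\Big(\frac1t,\frac1{t-1}\Big)\,\dd t, \]
and the integrand is a polynomial in $t$.
\label{lemma.beta} \end{Lemma}
\demo
We may assume $\varphi=\xi^i\eta^j$ with $i+j=p$. The monomial
$\widehat\varphi$ has coefficient $(-1)^j\binom pj$ in $h_p$, and squared
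norm $(ra-i)!\,i!\,(rb-j)!\,j!$. So the left side is
$(-1)^j\,p!\,(ra-i)!\,(rb-j)!$. The integral on the right is Euler's beta
integral
\[ (-1)^j\int_0^1t^{ra-i}(1-t)^{rb-j}\,\dd t
=(-1)^j\,\frac{(ra-i)!\,(rb-j)!}{(rd-p+1)!}, \]
in which both exponents are nonnegative since $p\le rb\le ra$. \qed

\smallskip

Up to a constant, this pairing is the leading coefficient of the $p$-th
transvectant. A connection between transvectants (or Rankin--Cohen
brackets) and beta weights, by way of Jacobi polynomials, is well known;
see for instance \cite{KP}.

\subsection{}
Let $\sigma_s$ be the $s$-th elementary symmetric function, with
$\sigma_0=1$ and $\sigma_{-1}=0$. We write $\lambda^{[\alpha]}$ for the
entry $\lambda$ repeated $\alpha$ times. The next inequality is a special
case of the classical theory of Schur convexity \cite[Ch.~3]{MOA}, and we
prove it by the usual smoothing argument.

\begin{Lemma} \sl
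Let $\alpha,\beta,s$ be positive integers with $s<\alpha+\beta$, and let
$0<\lambda<\mu$. If $z_1,\dots,z_{\alpha+\beta}$ lie in the open interval
$(\lambda,\mu)$ and have product $\lambda^\alpha\mu^\beta$, then
\[ \sigma_s(z_1,\dots,z_{\alpha+\beta})<
\sigma_s(\lambda^{[\alpha]},\mu^{[\beta]}). \]
\label{lemma.ineq} \end{Lemma}
\demo
Let $K$ be the compact set of points of $[\lambda,\mu]^{\alpha+\beta}$
whose coordinates have product $\lambda^\alpha\mu^\beta$. It suffices to
show that every point $\zeta$ maximizing $\sigma_s$ on $K$ is a
rearrangement of $(\lambda^{[\alpha]},\mu^{[\beta]})$.

Suppose that two coordinates, say $\zeta_1\le\zeta_2$, lie in
$(\lambda,\mu)$. Denote the remaining coordinates by $\zeta'$. Then
\[ \sigma_s(\zeta)=\sigma_s(\zeta')+(\zeta_1+\zeta_2)\,\sigma_{s-1}(\zeta')
+\zeta_1\zeta_2\,\sigma_{s-2}(\zeta'), \]
and $\sigma_{s-1}(\zeta')>0$ because $0\le s-1\le\alpha+\beta-2$. Replace
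$\zeta_1,\zeta_2$ by $\zeta_1/\gamma,\,\gamma\zeta_2$ with $\gamma$
slightly larger than $1$. The point stays in $K$ and $\sigma_s$ increases,
a contradiction.

So if we write $\zeta_i=\lambda\,(\mu/\lambda)^{\epsilon_i}$, then all but
at most one of the numbers $\epsilon_i\in[0,1]$ are $0$ or $1$. Their sum
is the integer $\beta$. Hence $\beta$ of them are $1$, and the others are
$0$. \qed

\section{Proof of Proposition \ref{prop.key}} \label{section.proof}
\subsection{}
Let $r\ge3$, and put
\[ k=\Big\lfloor\frac{r-1}{2}\Big\rfloor,\qquad
s=\Big\lfloor\frac p2\Big\rfloor . \]
Then $k\ge1$, so $2k+1\le r\le2k+2\le4k$. From
$2s\le rb<\frac{rd}{2}\le2kd$ we get $s<kd$.

Apply (\ref{powers}) to
$P=x_0^{r-2k-1}(x_0+\tau x_1)(x_0^2+\rho\,x_1^2)^k$. It shows that
$\widehat\Phi\in A_r$ for all $\rho,\tau\in\complex$, where
\[ \Phi=(1+\tau\xi)^a\,(1+\tau\eta)^b\,
(1+\rho\,\xi^2)^{ka}\,(1+\rho\,\eta^2)^{kb}. \]
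Since $A_r$ is a vector space, it contains every coefficient of
$\widehat\Phi$ as a polynomial in $\rho,\tau$. The coefficients of
$\rho^s$ and of $\rho^s\tau$ in $\Phi$ are
\[ E=\sigma_s\big((\xi^2)^{[ka]},(\eta^2)^{[kb]}\big)
\qquad\text{and}\qquad(a\xi+b\eta)\,E . \]
They are homogeneous of degrees $2s$ and $2s+1$. Let $\varphi$ be the one
of degree $p$. By (\ref{criterion}) and Lemma~\ref{lemma.beta}, it is
enough to show that
\[ J=\int_0^1w(t)^r\,\varphi\Big(\frac1t,\frac1{t-1}\Big)\,\dd t \]
is nonzero. Define
\[ G(t)=E\Big(\frac1t,\frac1{t-1}\Big)
=\sigma_s\big((t^{-2})^{[ka]},((1-t)^{-2})^{[kb]}\big). \]
This is positive on $(0,1)$, since $s\le kd$.

\subsection{Even $p$}
Here $J=\int_0^1w^r\,G\,\dd t>0$.

\subsection{Odd $p$}
Since $p\neq1$, we have $0<s<kd$. The substitution turns $a\xi+b\eta$ into
$\frac at-\frac b{1-t}=\frac{w'}{w}$, so
\[ J=\int_0^1w^{r-1}w'\,G\,\dd t . \]
The function $w$ increases strictly from $0$ to its maximum $w_0$ on
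$[0,\frac ad]$, and decreases strictly to $0$ on $[\frac ad,1]$. For
$0<\ell<w_0$, let $u(\ell)<\frac ad<v(\ell)$ be the two solutions of
$w(t)=\ell$ in $(0,1)$. Substitute $\ell=w(t)$ on each of the two
intervals. Both integrals converge absolutely, because the original
integrand is a polynomial, and we obtain
\begin{equation}
J=\int_0^{w_0}\ell^{\,r-1}\,\big\{G(u(\ell))-G(v(\ell))\big\}\,\dd\ell .
\label{folded} \end{equation}

We claim that $G(u)<G(v)$ for every $\ell$. Since $a>b$, we have
$v>\frac ad>\frac12$, and
\[ w(1-v)=\Big(\frac{1-v}{v}\Big)^{a-b}\,w(v)<w(v)=w(u). \]
Both $1-v$ and $u$ lie in the interval where $w$ increases, so $1-v<u<v$.
It follows that $1-v<1-u<v$ as well. Thus all $kd$ arguments of $\sigma_s$
in $G(u)$ lie strictly between
\[ \lambda=v^{-2}\qquad\text{and}\qquad\mu=(1-v)^{-2}. \]
Their product is $w(u)^{-2k}=w(v)^{-2k}=\lambda^{ka}\mu^{kb}$.
Lemma~\ref{lemma.ineq} now gives
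\[ G(u)<\sigma_s(\lambda^{[ka]},\mu^{[kb]})=G(v), \]
as claimed. By (\ref{folded}), $J<0$.

This proves Proposition~\ref{prop.key}, and with it
Proposition~\ref{prop.normal} and Theorem~\ref{main.theorem}. \qed

\begin{Remark} \rm
For even $p$ we needed only $a\ge b$ and $s\le kd$, and the factor
$x_0+\tau x_1$ played no part. One may therefore take
$k=\lfloor\frac r2\rfloor$ and $P=x_0^{r-2k}(x_0^2+\rho\,x_1^2)^k$, which
also covers $r=2$. When $a=b=e$, the $U_p$ with $p$ even make up
$S_2(S_{re}V)$. So the positivity of the first integral alone shows that
$S_r(S_{2e}V)\lra S_2(S_{re}V)$ is surjective for $r\ge2$, which is
\cite[Theorem 1.1]{AC1}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AC1} A.~Abdesselam and J.~Chipalkatti.
Brill--Gordan loci, transvectants and an analogue of the Foulkes
conjecture. {\em Adv. Math.}, 208:491--520, 2007.
Numbering as in arXiv:math/0411110.

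\bibitem{AC2} A.~Abdesselam and J.~Chipalkatti.
The bipartite Brill--Gordan locus and angular momentum.
{\em Transform. Groups}, 11:341--370, 2006.
Numbering as in arXiv:math/0502542.

\bibitem{Ch} J.~Chipalkatti.
On equations defining coincident root loci.
{\em J. Algebra}, 267:246--271, 2003.

\bibitem{FV} M.~Feigin and A.~P.~Veselov.
Quasi-invariants and quantum integrals of the deformed Calogero--Moser
systems. arXiv:math-ph/0303026.

\bibitem{FH} W.~Fulton and J.~Harris.
{\em Representation Theory, A First Course}. Springer, 1991.

\bibitem{Ha} R.~Hartshorne.
{\em Algebraic Geometry}. Springer, 1977.

\bibitem{KP} T.~Kobayashi and M.~Pevzner.
Inversion of Rankin--Cohen operators via holographic transform.
arXiv:1812.09733.

\bibitem{MOA} A.~W.~Marshall, I.~Olkin and B.~C.~Arnold.
{\em Inequalities: Theory of Majorization and Its Applications}.
Second edition, Springer, 2011.

\bibitem{Mu} D.~Mumford.
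{\em Lectures on Curves on an Algebraic Surface}.
Princeton University Press, 1966.

\bibitem{OSS} C.~Okonek, M.~Schneider and H.~Spindler.
{\em Vector Bundles on Complex Projective Spaces}. Birkh\"auser, 1980.

\bibitem{RSWY} C.~Raicu, S.~V~Sam, J.~Weyman and F.~Yang.
Powers of binary forms and derived Hermite reciprocity.
arXiv:2602.15175.

\end{thebibliography}
\end{document}
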